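\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{hyperref}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\rec}{\mathrm{rec}}

\begin{document}

\title{Measurement of all temporal modes of a parametric process with fixed pulse-train seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The temporal modes of photon pairs from a pulse-pumped parametric process can be measured by stimulated emission in a feedback loop. However, the loop delivers one mode at a time and only as a limit, while tomographic methods have to scan the seed. In this paper, we show that all the modes follow from the response to a fixed set of pulse trains. Their number is set by the product of the signal-idler walk-off and the pump bandwidth, and not by the number of modes. One seed is enough when the walk-off is short. For a band-limited pump, linear dispersion and no Kerr phases, the determination is exact at any gain, and the number of seeds does not grow with the gain. With higher-order dispersion and Kerr phases, we give a linear reconstruction with an explicit error bound. In a discrete low gain model, we also prove matching lower bounds on the numbers of seeds and seed photons, which hold with arbitrary feedback.
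\end{abstract}

\maketitle

\section{Introduction}

The signal and idler fields of a pulse-pumped parametric process separate into independent pairs of temporal modes, both for photon pairs \cite{law} and for bright twin beams \cite{was}. These modes carry high-dimensional quantum information \cite{brecht}. To address one of them with a local oscillator or a quantum pulse gate, one has to know its amplitude and phase at the operating gain, since the modes change with the pump power \cite{que,czo}.

Huo {\it et al.} measured the modes of a high gain amplifier by feeding its output shape back to its input \cite{huo}. Chen, Li and Ou reached the low gain regime by feeding the stimulated field back and forth between signal and idler \cite{clo}. The other route is stimulated emission tomography \cite{set,review}, in which the seed is scanned. It has been made phase sensitive \cite{jizan,keller} and extended to high gain \cite{trig}, and a scanned two-tone probe has been used for frequency converters \cite{ols}. For a general Gaussian unitary on $m$ modes, Fanizza {\it et al.} showed that $2m+2$ sufficiently bright probes suffice \cite{fan}. There are also unseeded methods, which rely on the statistics of the spontaneous light \cite{finger,thek}.

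However, the seeded methods all need more seeds as the source becomes more multimode. In the loop of Ref.~\cite{clo}, each new seed reduces the admixture of mode $k+1$ in mode $k$ by the ratio $G_{k+1}/G_k$ of their gain parameters. An accuracy $\varepsilon$ thus costs about $\ln(1/\varepsilon)/\ln(G_k/G_{k+1})$ seeds for each mode. Lanczos acceleration \cite{golub} shortens the loop, but it builds the modes as linear combinations of the recorded outputs and so still needs at least one seed per mode.

In this paper, we remove both the feedback and the dependence on the number of modes. A parametric process can delay a seed by no more than the walk-off time, and at low gain it can shift its frequency by no more than the pump bandwidth. Kailath observed that a radio channel with these two properties is determined by its response to one train of impulses \cite{kailath}. This became the theory of operator sampling \cite{kozek,pw,krahmer}, from which we take our reconstruction formula. We show that it gives all the modes of a photon pair source, and that one seed suffices for the source studied in Ref.~\cite{clo}.

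That theory does not cover finite gain, where repeated scattering on the pump produces unbounded frequency shifts. We prove two results for this regime. The first bounds the error of the linear formula at any gain. The second is a nonlinear sampling theorem: any number of seeds above the low gain threshold determines the modes exactly, however high the gain.

In Sect.~II, we relate the modes to the stimulated response. Section~III describes the procedure and proves that it is exact at low gain. The two results for arbitrary gain are in Sects.~IV and V. In Sect.~VI we derive lower bounds, and in Sect.~VII we work out the example of Ref.~\cite{clo}. Section~VIII discusses the scope of the method.

\section{Temporal modes and stimulated response}

Consider a lossless waveguide of length $L$ with an undepleted pump. Let $a(z,t)$ be the signal envelope and $b(z,t)$ the conjugate of the idler envelope. They obey \cite{que,czo}
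\begin{eqnarray}
\partial_z\binom{a}{b}&=&\big[iK(z,i\partial_t)+V(z,t)\big]\binom{a}{b},\label{eom}\\
V&=&\begin{pmatrix} i\theta_s & q\\ q^* & -i\theta_i\end{pmatrix},\nonumber
\end{eqnarray}
where $K(z,\omega)={\rm diag}[k_s(z,\omega),-k_i(z,-\omega)]$ is the dispersion and the real functions $\theta_{s,i}(z,t)$ describe cross-phase modulation. The unknown coupling $q(z,t)$ is the nonlinear coefficient times the pump field, or times its square in four-wave mixing. We do not assume that it factorizes, so it may include nonuniform poling and the chirp, dispersion and self-phase modulation of the pump. We call the pump band-limited to $\Omega$ if the spectrum of $q(z,\cdot)$ lies in $[-\Omega/2,\Omega/2]$ for all $z$.

Below, $\|\cdot\|$ is the $L^2$ norm of a function or the operator norm of a matrix or operator. The $L^2$ norm of a kernel (Hilbert-Schmidt norm) is $\|\cdot\|_2$, and $\sinc x=\sin x/x$.

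A coherent signal seed $\alpha$ gives the mean outputs $a=A\alpha$ and $b=S\alpha$. We write $A_0$ for $A$ with the pump off. Equation~(\ref{eom}) conserves $\|a\|^2-\|b\|^2$, so $A^\dag A-S^\dag S=1$. For a finite number of pairs per pulse, the singular value decomposition (SVD) of $S$ then gives
\begin{equation}
Su_k=\sinh G_k\,\varphi_k^*,\qquad Au_k=\cosh G_k\,\psi_k,\label{svd}
\end{equation}
with $G_1\ge G_2\ge\dots$ and orthonormal sets $\{u_k\}$, $\{\psi_k\}$, $\{\varphi_k\}$. Here $\psi_k$ and $\varphi_k$ are the temporal modes of the emitted signal and idler. For vacuum input, the signal-idler correlation is the kernel of $M=AS^\dag$:
\begin{equation}
M(t_s,t_i)=\sum_k\Gamma_k\,\psi_k(t_s)\varphi_k(t_i),\label{M}
\end{equation}
where $\Gamma_k=\sinh G_k\cosh G_k$. At low gain, $M$ is the Fourier transform of the joint spectral function (JSF). So it is enough to find $A$ and $S$.

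For linear dispersion, we choose the frame in which $k_s=\kappa\omega$ and $k_i=-\kappa\omega$. We take $\kappa>0$, the opposite sign being equivalent under $t\to-t$. The walk-off time is $T_w=2\kappa L$. A signal ray that enters at time $t'$ crosses the idler ray that leaves at time $t$ at the position $z=L/2+(t-t')/2\kappa$. To first order in the pump, the kernel of $S$ is therefore
\begin{equation}
Q(t,t')=\frac{q^*(z,t'+\kappa z)}{2\kappa}\quad\text{for } |t-t'|\le \frac{T_w}{2},\label{Q}
\end{equation}
and zero otherwise, a form well known in frequency conversion \cite{reddy}. It occupies a finite range of the delay $t-t'$. At fixed delay, it varies with $t'$ no faster than the pump.

\section{Temporal mode determination by pulse trains}

Take a short pulse $f(t)$ that vanishes for $|t|>T_f/2$, with spectrum $\tilde f(\omega)=\int dt\,f(t)e^{i\omega t}$. Choose a period $T$ and a number of seeds $J$, and set
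\begin{equation}
\Delta=T/J,\qquad t_r=r\Delta,\qquad W=2\pi/\Delta .
\end{equation}
The seeds are $J$ delayed copies of one pulse train,
\begin{equation}
\alpha_j(t)=\sum_n f(t-nT-j\Delta),\quad j=0,\dots,J-1.\label{seed}
\end{equation}
We inject each into the signal field and record the outputs in amplitude and phase \cite{wd}. After subtracting the pump-off transmission, the records are
\begin{equation}
y_j=\big((A-A_0)\alpha_j,\;S\alpha_j\big).
\end{equation}
At low gain only the idler component is needed.

Let $R(t,t')$ be the record that a single pulse $f(t-t')$ would give. It is the kernel of $R=(A-A_0,\,S)\tilde f(i\partial_t)$. We reconstruct it by cutting the records into pieces of length $T$ and interpolating:
\begin{equation}
R^{\rec}(t'+\tau,t')=\sum_r y_{r\bmod J}(t_r+\tau)\,\sinc\frac{\pi(t'-t_r)}{\Delta}\label{rec}
\end{equation}
for $|\tau|\le T/2$, and zero otherwise. For $J=1$ this is the sampling formula of Refs.~\cite{kailath,pw}. We then divide out $\tilde f$, form $M$, and obtain all the modes from one SVD.

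To find the error of Eq.~(\ref{rec}), introduce the amplitude for a delay $\tau$ and a frequency shift $\nu$, known as the spreading function:
\begin{equation}
\eta(\tau,\nu)=\frac{1}{\sqrt{2\pi}}\int dt'\,R(t'+\tau,t')\,e^{i\nu t'} .
\end{equation}
Divide the plane into the cells $|\tau-lT|\le T/2$, $|\nu-mW|\le W/2$. Let $R_{lm}$ be the part of $R$ whose spreading function lies in cell $(l,m)$. We claim that
\begin{equation}
\varepsilon\equiv\|R^{\rec}-R\|_2\le\sqrt2\,E,\quad E=\!\!\sum_{(l,m)\ne(0,0)}\!\!\|R_{lm}\|_2,\label{alias}
\end{equation}
whenever $E$ is finite.

First, the sinc functions in Eq.~(\ref{rec}) are orthogonal and the pieces tile each record. So for any records,
\begin{equation}
\|R^{\rec}\|_2^2=\Delta\sum_j\|y_j\|^2 .\label{iso}
\end{equation}
Second, if the frequency shifts of a kernel $X$ lie in an interval of length $W$, Parseval's identity gives
\begin{equation}
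\|X\|_2^2=\Delta\sum_r\|X(\cdot,t_r)\|^2 .\label{pars}
\end{equation}
The responses of $R_{lm}$ to different pulses of one train do not overlap. By Eqs.~(\ref{iso},\ref{pars}), $R_{lm}$ therefore contributes to $R^{\rec}$ a kernel of norm exactly $\|R_{lm}\|_2$, and the sum over cells converges. The contribution of $R_{00}$ is $R_{00}$ itself, by the sampling theorem. Hence $R^{\rec}-R_{00}$ and $R-R_{00}$ both have norm at most $E$. They are orthogonal, because the first lies in the central cell and the second outside it. This proves Eq.~(\ref{alias}).

Now take low gain, linear dispersion and a pump band-limited to $\Omega$. By Eq.~(\ref{Q}), the spreading function $\eta_Q$ of $Q$ vanishes outside $|\tau|\le T_w/2$, $|\nu|\le\Omega/2$. The seed pulse changes it to
\begin{equation}
\eta(\tau,\nu)=\int ds\,f(s)e^{-i\nu s}\,\eta_Q(\tau-s,\nu),\label{conv}
\end{equation}
which widens the delay range by $T_f$. So $E=0$ if
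\begin{equation}
T\ge T_w+T_f,\qquad J\ge N_0\equiv\frac{T\Omega}{2\pi}.\label{cond}
\end{equation}
Since $\tilde f$ is entire, its zeros are isolated and $R$ fixes $S$. We have obtained the following.

{\it Result 1. At low gain, with linear dispersion and a band-limited pump, any $T$ and $J$ that satisfy Eq.~(\ref{cond}) give the JSF and all its modes exactly. One seed suffices if $(T_w+T_f)\Omega\le2\pi$.}

The reconstruction does not amplify noise. By Eq.~(\ref{iso}), errors $e_j$ in the records change $R^{\rec}$ by exactly $(\Delta\sum_j\|e_j\|^2)^{1/2}$. The relative error of $R^{\rec}$ is thus equal to that of the records. A train of finite length is a special case. When the responses do not overlap, it adds the error $[\Delta\sum_r\|R(\cdot,t_r)\|^2]^{1/2}$, with the sum over the omitted pulses. So the train only needs to cover the pump.

Next we convert a total error $\varepsilon$ in $R$ into an error in the modes, at any gain. Let $\Pi$ project on a band in which $|\tilde f|\ge f_0$. Dividing by $\tilde f$ there gives $A\Pi$ and $S\Pi$ within $\varepsilon'=\varepsilon/f_0$. Since $\|A\|+\|S\|=e^{G_1}$, the resulting $M^{\rec}$ is within $\varepsilon'(e^{G_1}+\varepsilon')$ of $A\Pi S^\dag$. The remainder $A(1-\Pi)S^\dag$ acting on $\varphi_k^*$, and its adjoint acting on $\psi_k$, both have norm at most $\Gamma_1\|(1-\Pi)u_k\|$ by Eq.~(\ref{svd}).

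Let $H$ be the Hermitian operator with off-diagonal blocks $M^{\rec}$ and $M^{\rec\dag}$, and let $v_k=(\psi_k,\varphi_k^*)/\sqrt2$. Then $\|(H-\Gamma_k)v_k\|\le\delta_k$, where
\begin{equation}
\delta_k=\varepsilon'(e^{G_1}+\varepsilon')+\Gamma_1\|(1-\Pi)u_k\| .\label{dk}
\end{equation}
We now expand $v_k$ in eigenvectors of $H$, as in Ref.~\cite{dk}. This shows that $M^{\rec}$ has a singular value within $\delta_k$ of $\Gamma_k$, counting zero as a singular value. If all the others are at least $\gamma$ away from $\Gamma_k$, the part of $v_k$ orthogonal to the corresponding eigenvector has norm at most $\delta_k/\gamma$. So, with a suitable choice of phase,
\begin{equation}
\|\psi_k^{\rec}-\psi_k\|^2+\|\varphi_k^{\rec}-\varphi_k\|^2\le4\delta_k^2/\gamma^2 .
\end{equation}
This holds for every $k$ from the same records. The last term of Eq.~(\ref{dk}) comes from the part of the mode outside the seed band, which no seed within that band can probe.

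\section{Linear reconstruction at arbitrary gain}

We now return to the full Eq.~(\ref{eom}). Suppose that each entry of $V$ continues analytically to $|{\rm Im}\,t|\le y$, and that
\begin{eqnarray}
g(y)&=&\int_0^L\! dz\sup_{|{\rm Im}\,t|\le y}\|V(z,t)\|,\nonumber\\
\ell(y)&=&\int_0^L\! dz\sup_{|s|\le y}\Big[\int dt\,\|V(z,t+is)\|^2\Big]^{1/2}
\end{eqnarray}
are finite. Gaussian, sech and band-limited pumps are of this kind. Suppose also that $K$ continues to $|{\rm Im}\,\omega|\le x$, and define the walk-off by
\begin{equation}
T_w=\frac2x\int_0^L dz\sup_{|{\rm Im}\,\omega|\le x}\|{\rm Im}\,K(z,\omega)\|<\infty .\label{Tw}
\end{equation}
For linear dispersion this equals $2\kappa L$ for every $x$. In general it requires a bounded group delay. A polynomial dispersion law must therefore be leveled off outside the band in which it applies, for instance by writing $\omega_c\tanh(\omega/\omega_c)$ for $\omega$ in its nonlinear terms.

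{\it Result 2. At any gain, the error of Eq.~(\ref{rec}) obeys}
\begin{eqnarray}
&&\varepsilon\le\sqrt2\,\|f\|\,\ell(y)\,e^{g(y)}\,(\lambda+\mu+\lambda\mu),\label{main}\\
&&\lambda=\frac{e^{x(T_w+T_f)/2}}{\sinh(xT/2)},\qquad \mu=\frac{1}{\sinh(\pi yJ/T)} .\nonumber
\end{eqnarray}
{\it For linear dispersion and $T\ge T_w+T_f$, one may set $\lambda=0$.}

To prove this, let $U_0(z,z')$ be the propagator for $V=0$. Acting on a signal input, the Dyson series reads
\begin{eqnarray}
R&=&\sum_{n\ge1}\int_{0<z_1<\dots<z_n<L}\!\!\!d^nz\;U_0(L,z_n)V(z_n)\cdots\nonumber\\
&&\qquad\qquad\times\,V(z_1)U_0(z_1,0)\tilde f(i\partial_t).\label{dyson}
\end{eqnarray}
Replace $K(z,\omega)$ by $K(z,\omega+\xi)$, $V(z,t)$ by $V(z,t+s)$, and $f(t)$ by $e^{i\xi t}f(t)$. Call the result $R_{\xi s}$. For real $\xi$ and $s$, its kernel is $e^{i\xi(t-t')}R(t+s,t'+s)$, so its spreading function is $e^{i\xi\tau-i\nu s}\eta$.

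Now let $|{\rm Im}\,\xi|\le x$ and $|{\rm Im}\,s|\le y$. By Eq.~(\ref{Tw}), the norms of the factors $U_0$ multiply to at most $e^{xT_w/2}$. The norm of the pulse is at most $e^{xT_f/2}\|f\|$. We move $\tilde f$ through $U_0(z_1,0)$, with which it commutes, and use the fact that a kernel $v(t)f(t-t')$ has Hilbert-Schmidt norm $\|v\|\,\|f\|$. The factor $V(z_1)$ then contributes $\ell(y)$, and the other $n-1$ ordered factors contribute at most $g(y)^{n-1}/(n-1)!$. Therefore
\begin{equation}
\|R_{\xi s}\|_2\le C\,e^{x(T_w+T_f)/2},\qquad C=\|f\|\ell(y)e^{g(y)},\label{ct}
\end{equation}
and the exponential is absent when $\xi$ is real.

The series converges uniformly, so $R_{\xi s}$ is analytic in $\xi$ and $s$. Integrate its spreading function against a test function of compact support. The identity theorem then shows that it equals $e^{i\xi\tau-i\nu s}\eta$ for complex $\xi,s$ as well. (Complex shifts were used in this way for bound states by Combes and Thomas \cite{ct}.) Thus Eq.~(\ref{ct}) bounds the norm of $e^{\pm x\tau\pm y\nu}\eta$ for all signs, and also with either weight omitted.

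In cell $(l,m)$ we have $|\tau|\ge(|l|-\frac12)T$ and $|\nu|\ge(|m|-\frac12)W$. We use the weight in $\tau$ only if $l\neq0$, and that in $\nu$ only if $m\ne0$. This gives $\|R_{lm}\|_2\le C\lambda_l\mu_m$, where $\lambda_0=\mu_0=1$ and otherwise
\begin{eqnarray}
\lambda_l&=&e^{x(T_w+T_f)/2-x(|l|-1/2)T},\nonumber\\
\mu_m&=&e^{-y(|m|-1/2)W}.
\end{eqnarray}
Since $\sum_{l\ne0}\lambda_l=\lambda$ and $\sum_{m\ne0}\mu_m=\mu$, Eq.~(\ref{main}) follows from Eq.~(\ref{alias}). For linear dispersion, letting $x\to\infty$ in Eq.~(\ref{ct}) shows that $\eta=0$ for $|\tau|>(T_w+T_f)/2$. The cells with $l\ne0$ are then empty, which completes the proof.

For linear dispersion, the number of seeds is thus of order $(T/\pi y)[g(y)+\ln(\|f\|\ell(y)/\varepsilon)]$. Neither the number of modes nor their spacing enters.

\section{Exact determination at arbitrary gain}

The $n$-th term of Eq.~(\ref{dyson}) spreads over $n$ pump bandwidths, which is why Eq.~(\ref{main}) asks for more seeds at higher gain. But these terms are all built from the same $q$, and the extra seeds turn out to be redundant. In this section we take linear dispersion, $\theta_s=\theta_i=0$, and ideal short pulses $f(t)=\delta(t)$. The coupling $q$ is any square-integrable function band-limited to $\Omega$.

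{\it Result 3. Let $T\ge T_w$ and $J>N_0$. At any gain, the $J$ idler records determine $Q$, and hence $A$, $S$ and all the modes. Moreover, for each $Q$ there is a constant $C_Q$ such that, for all $Q'$ of this class close enough to $Q$,}
\begin{equation}
\|Q'-Q\|_2^2\le C_Q\,\Delta\sum_j\|y_j'-y_j\|^2 .\label{stab}
\end{equation}

To show this, label the signal rays by their entrance time $s$ and the idler rays by their exit time $t$. Equation~(\ref{eom}) becomes
\begin{equation}
\partial_t a=Q^*(t,s)\,b,\qquad -\partial_s b=Q(t,s)\,a .\label{dirac}
\end{equation}
So $Q$ fixes $A$ and $S$. Equation~(\ref{dirac}) is a two-dimensional Dirac system, whose potential Nizhnik recovered from complete scattering kernels \cite{niz}. Here we have only samples of one kernel.

For a seed $\delta(s-t_r)$, the field $b$ jumps from zero to $Q(\cdot,t_r)$ as $s$ decreases through $t_r$. After that it obeys $-\partial_sb=P(s)b$, where
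\begin{equation}
[P(s)b](t)=Q(t,s)\int_{-\infty}^t dt''\,Q^*(t'',s)\,b(t'').
\end{equation}
Because $Q(t,s)=0$ for $|t-s|>T_w/2$, the field $b$ stays within $|t-t_r|\le T_w/2$ and stops changing at $s=t_r-T_w$. The responses to the pulses of one train therefore do not overlap, and the records give every
\begin{equation}
S(\cdot,t_r)=\sum_{n\ge0}\int d^ns\;P(s_n)\cdots P(s_1)\,Q(\cdot,t_r).\label{volt}
\end{equation}
The integral runs over $s_n<\dots<s_1$ in $I_r=[t_r-T_w,t_r]$.

Compare two sources $Q$ and $Q'=Q+Z$. Let $\zeta(s)=\|Z(\cdot,s)\|$, and let $c(s)$ be the larger of $\|Q(\cdot,s)\|$ and $\|Q'(\cdot,s)\|$. Define
\begin{equation}
\rho_r^2=\int_{I_r}ds\,c(s)^2,\qquad D_r^2=\int_{I_r}ds\,\zeta(s)^2 .
\end{equation}
We have $\|P\|,\|P'\|\le c^2$ and $\|P'-P\|\le2c\zeta$. Changing one factor at a time, the $n$-th term of Eq.~(\ref{volt}) changes by at most $\rho_r^{2n}\zeta(t_r)/n!+2\rho_r^{2n-1}c(t_r)D_r/(n-1)!$ for $n\ge1$. The sum over $n$ gives
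\begin{eqnarray}
\|(S'-S-Z)(\cdot,t_r)\|&\le&(e^{\rho_r^2}-1)\,\zeta(t_r)\nonumber\\
&&+\,2\rho_re^{\rho_r^2}c(t_r)D_r .\label{diff}
\end{eqnarray}
As $|r|\to\infty$, $\rho_r\to0$ because $Q$ and $Q'$ are square integrable, and $c(t_r)\to0$ by Eq.~(\ref{pars}).

Suppose the two sources give the same records. The left side of Eq.~(\ref{diff}) is then $\zeta(t_r)$, so that $\zeta(t_r)\le2c(t_r)D_r$ once $\rho_r\le1/2$. Hence there is a time $t_*>0$ such that
\begin{equation}
\zeta(t_r)^2\le\frac{D_r^2}{2e^2T}\qquad\text{for }|t_r|\ge t_* .\label{small}
\end{equation}
In the wings of the pump, the samples of $Z$ are thus much smaller than its local average. We now show that this forces $Z=0$.

Consider the weight $w(s)=\int_0^s ds'\sinc^2(\beta s')$. It is odd, increasing and bounded, with $|w(s)|\le|s|$, and it is entire of exponential type $2\beta$. Also, $w(s)/s$ does not increase for $s>0$. This is the inequality $u\sinc^2u\le\int_0^u du'\sinc^2u'$. It holds for $u\le\pi$ by monotonicity, and for $u>\pi$ because the left side is below $1/\pi$ while the right side exceeds $2/\pi$.

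Fix $n\ge1$. Since $J>N_0$ means $W>\Omega$, we can take $\beta$ so small that $\Omega+4n\beta\le W$. By the Paley-Wiener theorem, Eq.~(\ref{pars}) then applies to $w(s)^nZ(t,s)$:
\begin{equation}
Y\equiv\int ds\,w^{2n}\zeta^2=\Delta\sum_r w(t_r)^{2n}\zeta(t_r)^2<\infty .
\end{equation}
Split the sum at $|t_r|=\Lambda_n\equiv t_*+(n+1)T_w$. The inner terms add up to at most $\Lambda_n^{2n}\|Z\|_2^2$. For an outer term and $s\in I_r$, we have $|t_r/s|\le1+1/n$, and so $w(t_r)^{2n}\le e^2w(s)^{2n}$. Almost every $s$ lies in at most $J=T/\Delta$ of the intervals $I_r$. By Eq.~(\ref{small}), the outer terms therefore add up to at most $Y/2$. Thus $Y\le2\Lambda_n^{2n}\|Z\|_2^2$. Letting $\beta\to0$, Fatou's lemma gives
\begin{equation}
\int ds\,s^{2n}\zeta(s)^2\le2\Lambda_n^{2n}\|Z\|_2^2\qquad\text{for all }n .
\end{equation}
The series $\sum_n(\vartheta\Lambda_n)^n/n!$ converges for $0<\vartheta<1/(eT_w)$, so $e^{\vartheta|s|}\zeta(s)$ is square integrable. The spreading function of $Z$ is then analytic in a strip around the real $\nu$ axis. It vanishes for $|\nu|>\Omega/2$, so it vanishes everywhere. This proves uniqueness.

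For Eq.~(\ref{stab}), regard Eq.~(\ref{volt}) as a map from $Q$ to the square-summable sequence $\{\sqrt\Delta\,S(\cdot,t_r)\}$. Its $n$-th term is a real homogeneous polynomial in $Q$ of norm at most $\|Q\|_2^{2n+1}/n!$. So the map is differentiable, and the differentiated series converges in norm. The derivative obeys Eq.~(\ref{diff}) with $c(s)=\|Q(\cdot,s)\|$. Any $Z$ in its null space therefore satisfies Eq.~(\ref{small}) and is zero.

The term $n=0$ of the derivative is an isometry by Eq.~(\ref{pars}). We check that the rest is compact. By Eq.~(\ref{diff}), the components with large $|r|$ have arbitrarily small total norm. So it is enough to treat fixed $r$ and $n\ge1$, with one factor $Q$ replaced by $Z$. Unless this is the leftmost factor, $Z$ is integrated over all its free arguments against a kernel that is square integrable, as one sees by replacing each remaining $Q$ with $|Q|$.

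The leftmost factor gives $\int ds\,Z(t,s)v(t,s)$, with $|v(t,s)|\le v(s)$ and $v$ square integrable. Insert the sampling series
\begin{equation}
Z(s+\tau,s)=\sum_pZ(t_p+\tau,t_p)\sinc\frac{\pi(s-t_p)}{\Delta}.
\end{equation}
The squares of the sinc functions sum to one. The kernel from $(\tau,p)$ to $t$ therefore has squared norm at most $T_w\|v\|^2$, and this term is compact too.

An injective sum of an isometry and a compact operator is bounded below. Together with differentiability, this gives Eq.~(\ref{stab}).

\section{Minimum numbers of seeds and photons}

We now ask whether feedback could do better when only the delay range and the pump bandwidth are known. For fixed probes, the threshold in Eq.~(\ref{cond}) is familiar from channel identification \cite{kailath,kozek,mimo}. To include feedback and shot noise, we use a discrete version of the low gain problem.

Let the pump repeat with period $T_p$, so that the fields consist of spectral lines, and let the signal band hold $d$ lines $|k\rangle$, $0\le k<d$. Take a medium of $n_T\le d$ thin slices with delays $lT_p/d$, and a pump with $n_\Omega$ lines. Apart from free propagation, Eq.~(\ref{Q}) becomes
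\begin{equation}
S=\sum_{l=0}^{n_T-1}\sum_{m=0}^{n_\Omega-1}c_{lm}E_{lm},\quad
E_{lm}|k\rangle=\frac{e^{2\pi ilk/d}}{\sqrt d}|k+m\rangle .
\end{equation}
The $E_{lm}$ are orthonormal. Here $T=n_TT_p/d$ and $\Omega=2\pi n_\Omega/T_p$, so there are $n_Tn_\Omega=N_0d$ unknowns. Let them be independent circular Gaussian variables with a variance $\sigma_c^2$ small enough that spontaneous emission is negligible.

A strategy may inject coherent seeds into either field, repeat them, and choose each one at random or from earlier records. It uses at most $J$ distinct seeds and $\bar n$ seed photons in total, and measures the outputs by heterodyne detection.

{\it Result 4. Every such strategy has}
\begin{eqnarray}
\frac{\langle\|S^{\rec}-S\|_2^2\rangle}{\langle\|S\|_2^2\rangle}&\ge&1-\frac{J}{N_0}\,\frac{d+n_\Omega-1}{d},\label{lb1}\\
\frac{\langle\|S^{\rec}-S\|_2^2\rangle}{\langle\|S\|_2^2\rangle}&\ge&\frac{1}{1+\sigma_c^2\bar n/d}.\label{lb2}
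\end{eqnarray}
{\it If $n_T$ divides $d$, any $J\ge N_0$ pulse trains attain Eq.~(\ref{lb2}).}

Indeed, each record (or its conjugate, for an idler seed) is $Xc$ plus complex Gaussian noise of unit variance. The columns of $X$ are $E_{lm}\alpha$ for a signal seed $\alpha$, and $E_{lm}^{T}\alpha$ for an idler seed. Their squared norms are at most $\|\alpha\|^2/d$. The choice of a seed depends on $c$ only through earlier records. The posterior of $c$ is therefore Gaussian, with covariance $\sigma_c^2(1+\sigma_c^2\mathcal I)^{-1}$, where $\mathcal I=\sum X^\dag X$. No estimate has a mean square error below the mean trace of this covariance.

The rank of $\mathcal I$ is at most $J(d+n_\Omega-1)$, which gives Eq.~(\ref{lb1}). Its $N_0d$ eigenvalues have mean at most $\bar n/d$, which gives Eq.~(\ref{lb2}) by convexity.

For the trains, put $p=d/n_T$. Seed $j$ has equal intensities and phases $e^{2\pi ijk/(pJ)}$ on the lines $k=0,p,2p,\dots$. In the element $\mathcal I_{lm,l'm'}$, two lines contribute only if $k+m=k'+m'$. The sum over $j$ also forces $k-k'$ to be a multiple of $pJ$. Since $pJ\ge n_\Omega$, we get $k=k'$ and $m=m'$, and the sum over $k$ then forces $l=l'$. So $\mathcal I$ is $\bar n/d$ times the identity, and the posterior mean attains Eq.~(\ref{lb2}).

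When the signal band is much wider than the pump, Eq.~(\ref{lb1}) tends to $1-J/N_0$. In this model, the trains then use both the fewest seeds and the fewest photons.

\section{Application to a fiber source}

The example of Ref.~\cite{clo} is four-wave mixing in a dispersion-shifted fiber, with the JSF
\begin{equation}
F\propto e^{-(\Omega_s+\Omega_i)^2/4\sigma_p^2}\,e^{-i\phi}\sinc\phi,
\end{equation}
where $\phi=(0.125\,\Omega_s-0.075\,\Omega_i)/\sigma_p$ and $\Omega_{s,i}$ are the detunings. Apart from free propagation, this is Eq.~(\ref{Q}) with
\begin{equation}
q=\chi e^{-\sigma_p^2(t-\kappa_pz)^2},\qquad T_w=0.4/\sigma_p,
\end{equation}
and $(\kappa-\kappa_p)L=0.25/\sigma_p$. We take rectangular pulses of unit area, with $T_f=0.1/\sigma_p$ and $T=0.5/\sigma_p$. Then $|\tilde f|\ge0.9$ over the main phase-matching lobe $|\Omega_s|\le5\pi\sigma_p$. The numbers below are evaluated from closed formulas and involve no simulation.

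At low gain, $|\eta_Q|^2\propto e^{-\nu^2/2\sigma_p^2}$ with total weight $G^2=\sum_kG_k^2$. The convolution in Eq.~(\ref{conv}) cannot increase the norm at any $\nu$. For a single seed $W=4\pi\sigma_p$, and Eq.~(\ref{alias}) gives
\begin{equation}
\frac{\varepsilon}{G}\le2\sqrt2\sum_{m\ge1}\sqrt{\Phi\big(2\pi(2m-1)\big)}<3.7\times10^{-5},\label{num}
\end{equation}
where $\Phi(u)\le e^{-u^2/2}/(u\sqrt{2\pi})$ is the tail of the normal distribution. For $r\ne0$, Eq.~(\ref{Q}) also gives
\begin{equation}
\|R(\cdot,t_r)\|^2\le\sqrt{2/\pi}\,G^2\sigma_p\,e^{-2(\sigma_p|t_r|-0.3)^2}.
\end{equation}
So keeping only $|r|\le7$ adds less than $1.1\times10^{-6}G$. One seed of 15 pulses thus gives the whole response $R$ to better than $4\times10^{-5}G$.

The chirp $e^{i(\Omega_s+\Omega_i)^2/\sigma_p^2}$ considered in Ref.~\cite{clo} leaves $|\eta_Q|$ and Eq.~(\ref{num}) unchanged. It only stretches the pump, and with it the train, by a factor $\sqrt{17}$.

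For a rough comparison, the approximation $\sinc\phi\approx e^{-0.193\phi^2}$ gives $G_{k+1}/G_k\approx0.84$ without chirp. With a generic first seed, the feedback loop then spends about 13 seeds on each decimal digit of each mode.

At high gain, let $g=|\chi|L$ and neglect the Kerr phases, as in Ref.~\cite{czo}. With $y=1/\sigma_p$ we have $g(y)=eg$ and $\ell(y)=e\ell(0)$, so Eq.~(\ref{main}) reads
\begin{equation}
\frac{\varepsilon}{\|f\|\ell(0)}\le\frac{\sqrt2\,e^{1+eg}}{\sinh(2\pi J)} .
\end{equation}
The unit $\|f\|\ell(0)$ is the bound on the first-order response. For $g=3$, a phase-matched gain of 20~dB at the pump peak, three seeds bring the right side below $2\times10^{-4}$. Each further seed lowers it by a factor of more than 500.

\section{Conclusion and Discussion}

We have shown that a fixed set of pulse trains determines all the temporal modes of a parametric process at once. For a band-limited pump, linear dispersion and no Kerr phases, any number of seeds above $T\Omega/2\pi$ is enough at any gain. With higher-order dispersion and Kerr phases, the linear formula applies with the error bound of Eq.~(\ref{main}). The apparatus consists of one wave shaper and a phase-sensitive measurement of the outputs, with a phase reference common to the records.

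Unlike the feedback loop, the method needs prior bounds on the walk-off and the pump bandwidth. It gains most for short walk-off, where the modes are many and closely spaced and the loop is slowest. If $N_0$ is large and only one well-separated mode is wanted, the loop may still need fewer seeds. The lower bounds concern the complete mode structure in the discrete model. They do not exclude savings from further knowledge of the source or from nonclassical seeds.

Result 3 assumes ideal pulses and a strictly band-limited pump. Its proof uses the weak wings of the pump and gives no value for $C_Q$, which may be large at high gain. For an experiment with a stated error budget, Eq.~(\ref{main}) is the bound to use. We have not treated loss inside the medium, which makes the output state mixed.

\end{document}
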